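\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sa}{\mathfrak{a}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Two-grid localization in Bose gases]{Two-grid localization and an elementary proof of the condensation of dilute Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the Poincar\'e-type inequality and of the condensation theorems of Chong, Liang and Nam. Condensation beyond the Gross--Pitaevskii regime is obtained by completing two squares in the variable of a single particle and comparing two grids of cubes. The argument uses no second quantization and covers all scaling exponents $\kappa<2/5$.
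\end{abstract}

\subjclass[2020]{Primary 81V70; Secondary 26D10, 82B10.}
\keywords{Poincar\'e inequality, dilute Bose gases, Bose--Einstein condensation, Neumann localization}

\maketitle

\section{Introduction}

Let $\Lambda=[0,1]^d$. For a cube $B\subset\Lambda$, let $\langle f\rangle_B$ be the mean of $f$ over $B$, and define two orthogonal projections on $L^2(\Lambda)$ by
\[
P_Bf=\langle f\rangle_B\one_B,\qquad Q_Bf=(f-\langle f\rangle_B)\one_B .
\]
We write $P=P_\Lambda$ and $Q=Q_\Lambda$. In this notation, the Poincar\'e inequality on $\Lambda$ reads
\begin{equation}\label{eq:gap}
\pi^2Q\le-\Delta^{\Neu},
\end{equation}
where $\Delta^{\Neu}$ is the Neumann Laplacian.

For a Bose gas, \eqref{eq:gap} says that each particle outside the constant state costs a fixed amount of energy. This leads to Bose--Einstein condensation (BEC) when the interaction energy per particle is small compared with the gap. Beyond the Gross--Pitaevskii (GP) regime it is large, and one divides $\Lambda$ into $M^d$ cells, in which the gap is $\pi^2M^2$. Two tasks then remain: to prove an energy bound with a gap in each cell, and to pass from the cells back to $\Lambda$. Chong, Liang and Nam \cite{CLN} carried out this program, using Bogoliubov theory for the first task and a new Poincar\'e-type inequality for the second.

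The purpose of this paper is to simplify both steps. In a cell, we single out one particle and complete one square in its kinetic energy and one in its potential energy. The singular cross terms cancel exactly, and no operator remains to be diagonalized. To return to $\Lambda$, we follow Junge's idea of using overlapping partitions \cite{Junge}, and observe that the two grids of mesh $1/M$ and $1/(M+1)$ suffice. This is a one-dimensional computation. The inequality of \cite{CLN} reduces to one dimension in the same way, so we prove it too, although our proof of BEC does not need it.

The precise statements and a comparison with earlier proofs are given in the next section.

\section{Main Results}

\subsection{Poincar\'e inequalities for cubes}
For an integer $M\ge1$, let $\mathcal G_M$ be the grid of $M^d$ closed cubes of side $1/M$ that tile $\Lambda$. Define the projections
\[
E_M=\sum_{B\in\mathcal G_M}P_B,\qquad D_M=\one-E_M=\sum_{B\in\mathcal G_M}Q_B .
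\]
Thus $D_1=Q$ and $\norm{D_Mf}_p^p=\sum_{B\in\mathcal G_M}\norm{f-\langle f\rangle_B}^p_{L^p(B)}$.

\begin{theorem}[Poincar\'e inequalities for cubes]\label{thm:P}
Let $d,M\ge1$ be integers.

\textup{(a)} On $L^2(\Lambda)$ we have
\begin{equation}\label{eq:two}
Q\le 2dM^2\,(D_M+D_{M+1}).
\end{equation}

\textup{(b)} Let $1<p<\infty$ and $C_{p,d}=p(8d)^p$. For all $f\in W^{1,p}(\Lambda)$,
\begin{equation}\label{eq:one}
\norm{f-\langle f\rangle_\Lambda}_p^p\le C_{p,d}\,\norm{\nabla f}_p\,\big(M\norm{D_Mf}_p\big)^{p-1}.
\end{equation}
In particular, $Q\le\varepsilon(-\Delta^{\Neu})+(4\varepsilon)^{-1}C_{2,d}^2M^2D_M$ for every $\varepsilon>0$.
\end{theorem}

Part (b) is \cite[Theorem 1]{CLN} with an explicit constant. Only part (a) is used for the Bose gas.

\subsection{Condensation of dilute Bose gases}
Let $d=3$, and let $0\le V\in L^1(\R^3)$ be radial, nonzero, and supported in $\{|x|\le R\}$. Its scattering length $\sa_0>0$ is given by
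\begin{equation}\label{eq:var}
4\pi\sa_0=\min_{\varphi\in\dot H^1(\R^3)}\int_{\R^3}\Big(|\nabla\varphi|^2+\tfrac12V|1-\varphi|^2\Big).
\end{equation}
We recall (see \cite[Appendix C]{LSSY}) that the minimizer $\omega$ is radial, tends to zero at infinity, and satisfies
\begin{equation}\label{eq:scat}
0\le\omega\le1,\qquad-\Delta\omega=\tfrac12V(1-\omega),\qquad\int_{\R^3}V(1-\omega)=8\pi\sa_0 .
\end{equation}
On the space $L^2_s(\Lambda^N)$ of permutation-symmetric functions, consider
\[
H_{N,\kappa}=\sum_{i=1}^N-\Delta_{x_i}+\sum_{1\le i<j\le N}N^{2-2\kappa}V\big(N^{1-\kappa}(x_i-x_j)\big),
\qquad \cN_+=\sum_{i=1}^NQ_{x_i},
\]
with Neumann or periodic boundary conditions. In the periodic case the potential may also be periodized. The exponent $\kappa$ runs from the GP regime $\kappa=0$ to the thermodynamic scaling $\kappa=2/3$. All operator inequalities are meant as inequalities of quadratic forms.

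\begin{theorem}[Bose--Einstein condensation]\label{thm:BEC}
Let $V$ be as above and $\kappa\in[0,2/3)$. There is a constant $C=C(V,\kappa)$ such that, for all large $N$,
\begin{equation}\label{eq:main}
H_{N,\kappa}\ge4\pi\sa_0N^{1+\kappa}+\frac1{48}\,\cN_+-CN^{5\kappa/2}\log N .
\end{equation}
Consequently, if $\kappa<2/5$ and the normalized states $\Psi_N\in L^2_s(\Lambda^N)$ satisfy
\begin{equation}\label{eq:window}
\langle\Psi_N,H_{N,\kappa}\Psi_N\rangle\le4\pi\sa_0N^{1+\kappa}+o(N),
\end{equation}
then $N^{-1}\langle\Psi_N,\cN_+\Psi_N\rangle\to0$ as $N\to\infty$.
\end{theorem}

\begin{remark}
This contains both condensation theorems of \cite{CLN}. Theorem~2 there assumes that $V$ is decreasing, that $0<\kappa<2/11$, and that the error in \eqref{eq:window} is at most
\[
C_0N^{\frac{5\kappa}2+\frac{2-3\kappa}4}=C_0N^{\frac{2+7\kappa}4}.
\]
This is $o(N)$ for every $\kappa<2/7$. Theorem~3 there assumes that $V$ is bounded, that $0<\kappa<2/7-\varepsilon$, and that the error is at most $C_0N^{5\kappa/2+\varepsilon}$. This is $O(N^{5/7})$.
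\end{remark}

\subsection{Remarks on previous results}
Complete BEC in the GP regime was first proved by Lieb and Seiringer \cite{LS}, building on the energy bounds of Dyson \cite{Dyson} and of Lieb and Yngvason \cite{LY}. For small potentials, proofs with the optimal rate are given in \cite{BBCS,Hainzl,NNRT}. Beyond the GP regime, the range $\kappa<1/43$ was treated on the torus without localization in \cite{ABS}, and a shorter argument in \cite{BBCO} covers the ground state for $\kappa<1/20$.

The range $\kappa<2/5$ is not new. Fournais \cite{Fournais} reached it on the torus, with no logarithm in \eqref{eq:main}. His proof uses a sliding localization with a modified kinetic energy, a decomposition of the interaction according to the number of excitations, and a Bogoliubov diagonalization. Junge \cite{Junge} went slightly beyond $2/5$ in the Neumann box, also at positive temperature, by taking as input the bound of Lee--Huang--Yang precision from \cite{FGJMOT}. Condensation in the thermodynamic limit has recently been announced in \cite{OpenAI} and its companion preprints, by much longer arguments. Those statements concern exact ground states and Gibbs states, rather than all states satisfying \eqref{eq:window}.

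Our contribution is the proof, and several of its ingredients have known origins. The Neumann cell method is that of \cite{LY}. Overlapping partitions, and the reduction to step functions in Section~\ref{sec:P}, come from \cite{Junge}. That paper uses either two shifted partitions, whose boundary cells are not cubes, or about $M/2$ grids of cubes, and compares the result with a graph Laplacian. Inequality \eqref{eq:two} needs two grids of cubes and no spectral analysis.

Our bound in a cell, Proposition~\ref{prop:cell}, is a version of the lower bound that Boccato and Seiringer \cite{BS} obtained with unitary transformations. Treating one particle in the field of the others goes back to \cite{Dyson}. The square in the potential energy is, up to a cutoff, the one in \cite{NNRT,CLN}, which descends from \cite{BFS,FS}. The square in the kinetic energy is a position-space relative of the one in \cite{Brooks,BBCO}. What we add is the choice of its kernel: we apply the Neumann Green operator to the scattering source in one variable only. The cancellation between the two squares is then exact, and the boundary is handled by a sharp cutoff in the other variable. This removes the reflected scattering function, the boundary pairing terms and the quadratic diagonalization of \cite[Appendix A]{CLN}, as well as the assumption that $V$ is decreasing.

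Theorem~\ref{thm:P} is proved in Section~\ref{sec:P}. In Section~\ref{sec:BEC} we derive Theorem~\ref{thm:BEC} from the bound in a cell, which is proved in Appendix~\ref{app:cell}. Apart from \eqref{eq:var} and \eqref{eq:scat}, we quote only Newton's theorem, and the Sobolev inequality and Neumann eigenvalues of a cube.

\section{Poincar\'e-type Inequalities}\label{sec:P}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
\textbf{Step 1: Part (a) for $d=1$.}
Let $f\in L^2(0,1)$. The step function $h=E_Mf$ has jumps $c_k$ at the points $t_k=k/M$, $1\le k\le M-1$. Since
\[
t_k=\frac{k+t_k}{M+1},
\]
the point $t_k$ divides the cell $[\frac k{M+1},\frac{k+1}{M+1}]$ in the same ratio in which it divides $[0,1]$. The variance of $\one_{[t,1]}$ on $[0,1]$ is $t(1-t)$. Hence
\[
\norm{D_{M+1}h}_2^2=\frac1{M+1}\sum_{k=1}^{M-1}t_k(1-t_k)|c_k|^2,
\qquad
\norm{Qh}_2\le\sum_{k=1}^{M-1}\sqrt{t_k(1-t_k)}\,|c_k|,
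\]
and the Cauchy--Schwarz inequality gives $\norm{Qh}_2^2\le(M^2-1)\norm{D_{M+1}h}_2^2$. As $h=f-D_Mf$, we obtain
\begin{align*}
\norm{Qf}_2^2=\norm{D_Mf}_2^2+\norm{Qh}_2^2
&\le\norm{D_Mf}_2^2+(M^2-1)\big(\norm{D_Mf}_2+\norm{D_{M+1}f}_2\big)^2\\
&\le2M^2\big(\norm{D_Mf}_2^2+\norm{D_{M+1}f}_2^2\big).
\end{align*}

\smallskip\noindent\textbf{Step 2: Part (a) for all $d$.}
Let $E_M^{(i)}$ and $D_M^{(i)}$ be the one-dimensional operators acting on the $i$-th coordinate. For fixed $M$, the $E_M^{(i)}$ are commuting orthogonal projections with product $E_M$. Therefore $Q\le\sum_iD_1^{(i)}$ and $D_M^{(i)}\le D_M$. Applying Step 1 in each coordinate gives \eqref{eq:two}.

\smallskip\noindent\textbf{Step 3: Part (b).}
By density we may take $f\in C^1(\Lambda)$. At the cost of a factor $2^p$, we may also take $f$ real. If $d=1$, then $f-\langle f\rangle_I$ has a zero in each cell $I$, so
\[
s_I:=\max_I|f-\langle f\rangle_I|\quad\text{satisfies}\quad s_I^p\le p\int_I|D_Mf|^{p-1}|f'| .
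\]
The oscillation of $f$ on $[0,1]$ is at most $2\sum_Is_I$. By H\"older's inequality,
\begin{equation}\label{eq:1d}
\norm{Qf}_p^p\le\Big(2\sum_Is_I\Big)^p\le p\,2^pM^{p-1}\int_0^1|D_Mf|^{p-1}|f'| .
\end{equation}
For general $d$, averaging is a contraction on $L^p$. The identities
\[
Q=\sum_{i=1}^dE_1^{(1)}\cdots E_1^{(i-1)}D_1^{(i)},\qquad D_M^{(i)}=D_M^{(i)}D_M
\]
thus give $\norm{Qf}_p\le\sum_i\norm{D_1^{(i)}f}_p$ and $\norm{D_M^{(i)}f}_p\le2\norm{D_Mf}_p$. Integrating \eqref{eq:1d} over all lines in the $i$-th direction and using H\"older's inequality, we find
\[
\norm{D_1^{(i)}f}_p^p\le p\,2^p\big(M\norm{D_M^{(i)}f}_p\big)^{p-1}\norm{\partial_if}_p
\le p\,4^p\big(M\norm{D_Mf}_p\big)^{p-1}\norm{\nabla f}_p .
\]
This proves \eqref{eq:one}. The last assertion follows from the case $p=2$ and $xy\le\varepsilon x^2+y^2/(4\varepsilon)$.
\end{proof}

\section{Proof of Theorem \ref{thm:BEC}}\label{sec:BEC}

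The periodic form domain is contained in the Neumann one, and periodizing a nonnegative potential increases it. It is therefore enough to treat the Neumann Hamiltonian.

\subsection{Localization on one grid}
Let $\delta$ be the universal constant of Proposition~\ref{prop:cell}, and set
\[
M_0=\big\lceil(2\sa_0N^\kappa/\delta)^{1/2}\big\rceil .
\]

\begin{lemma}[Localization]\label{lem:loc}
For $M\in\{M_0,M_0+1\}$ and all large $N$,
\begin{equation}\label{eq:loc}
H_{N,\kappa}\ge4\pi\sa_0N^{1+\kappa}+\frac{M^2}4\sum_{i=1}^N(D_M)_{x_i}-CN^{5\kappa/2}\log N .
\end{equation}
\end{lemma}

\begin{proof}
Let $H_{n,B}$ be the Neumann Hamiltonian of $n$ bosons in a cell $B\in\mathcal G_M$, with the same pair potential as $H_{N,\kappa}$. Dilating $B$ to $\Lambda$ turns it into $M^2H_n(v)$, with $H_n(v)$ as in \eqref{eq:Hn} and a potential $v$ of scattering length $a$ and range $r$ given by
\[
a=\sa_0MN^{\kappa-1},\qquad r=RMN^{\kappa-1}.
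\]
Let $\nu=N/M^3$ be the mean number of particles per cell, and let $\eta=Cr|\log r|$ be the relative error in Proposition~\ref{prop:cell}. Both $r$ and $\nu^{-1}$ are of order $N^{3\kappa/2-1}$. For large $N$ we thus have $r\le1/4$, $\eta\le1$, and
\begin{equation}\label{eq:small}
\eta+\nu^{-1}\le CN^{3\kappa/2-1}\log N .
\end{equation}

For $n\ge1$ we apply Proposition~\ref{prop:cell} with $m=\min\{n-1,\lfloor2\nu\rfloor\}$. This is allowed, since $am\le2a\nu=2\sa_0N^\kappa/M^2\le\delta$. Moreover,
\[
nm\ge(2\nu-1)n-\nu^2 .
\]
Indeed, for $m=n-1$ this is $(n-\nu)^2\ge0$, and otherwise $m\ge2\nu-1$. Hence
\begin{equation}\label{eq:cellB}
H_{n,B}\ge4\pi aM^2(1-\eta)\big[(2\nu-1)n-\nu^2\big]+\frac{M^2}4\sum_{i=1}^n(Q_B)_{x_i},
\end{equation}
and this holds trivially for $n=0$ as well.

Now split $\Lambda^N$ into the products $B_1\times\dots\times B_N$ with $B_i\in\mathcal G_M$. On each product, a symmetric wave function is symmetric in the variables that share a cell, and $(D_M)_{x_i}$ acts as $(Q_{B_i})_{x_i}$. Discard the interactions between different cells, and apply \eqref{eq:cellB} to the variables in each cell, keeping the others fixed. However the particles are distributed, the square brackets of the $M^3$ cells add up to
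\[
(2\nu-1)N-M^3\nu^2=N\nu\,(1-\nu^{-1}).
\]
Since $aM^2\nu=\sa_0N^\kappa$, summation over the products gives
\[
H_{N,\kappa}\ge4\pi\sa_0N^{1+\kappa}(1-\eta)(1-\nu^{-1})+\frac{M^2}4\sum_{i=1}^N(D_M)_{x_i}.
\]
The claim follows from \eqref{eq:small}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:BEC}]
Take the average of \eqref{eq:loc} over the two values of $M$. By \eqref{eq:two} with $d=3$,
\[
\frac12\Big(\frac{M_0^2}4D_{M_0}+\frac{(M_0+1)^2}4D_{M_0+1}\Big)\ge\frac{M_0^2}8\,(D_{M_0}+D_{M_0+1})\ge\frac1{48}\,Q .
\]
This proves \eqref{eq:main}. If $\kappa<2/5$, then $N^{5\kappa/2}\log N=o(N)$, so \eqref{eq:main} and \eqref{eq:window} give $\langle\Psi_N,\cN_+\Psi_N\rangle=o(N)$.
\end{proof}

\appendix

\section{The GP Regime in a Neumann Cell}\label{app:cell}

In this appendix $\Lambda=[0,1]^3$, all constants are universal, and $\norm{\cdot}$ is the $L^2$ norm. On $L^2_s(\Lambda^n)$, let
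\begin{equation}\label{eq:Hn}
H_n(v)=\sum_{i=1}^n-\Delta^{\Neu}_{x_i}+\sum_{1\le i<j\le n}v(x_i-x_j).
\end{equation}

\begin{proposition}\label{prop:cell}
There are constants $\delta,C>0$ with the following property. Let $0\le v\in L^1(\R^3)$ be radial and supported in $\{|x|\le r\}$, where $0<r\le1/4$, and let $a$ be its scattering length. For all integers $0\le m\le n-1$ with $am\le\delta$,
\begin{equation}\label{eq:cell}
H_n(v)\ge4\pi a\,nm\,\big(1-Cr|\log r|\big)+\tfrac14\,\cN_+ .
\end{equation}
\end{proposition}

We may assume that $v$ is bounded. Indeed, let $v_t=\min\{v,t\}$ have scattering length $a_t$. By \eqref{eq:var} we have $a_t\le a$, and using the minimizer for $v_t$ as a trial function for $v$ gives $8\pi(a-a_t)\le\int(v-v_t)$. Since $H_n(v)\ge H_n(v_t)$, the general case follows as $t\to\infty$.

\subsection{The scattering function in the Neumann box}
Let $\omega$ now be the scattering solution of $v$, and put
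\[
g=\tfrac12v(1-\omega)\ge0,\qquad\Gamma(x)=\frac1{4\pi|x|}.
\]
By \eqref{eq:scat}, $\int g=4\pi a$ and $\omega=\Gamma*g$. We use Newton's theorem \cite[Theorem 9.7]{LL} in the following form. If $U\ge0$ is radial and supported in $\{|x|\le b\}$, and $\int U=4\pi a$, then
\begin{equation}\label{eq:Newton}
0\le(\Gamma*U)(x)\le\frac a{|x|}\ \text{ for all }x,\qquad(\Gamma*U)(x)=\frac a{|x|}\ \text{ for }|x|\ge b .
\end{equation}
Taking $U=g$ and recalling that $\omega\le1$, we see that $a\le r$.

Let $G=(-\Delta^{\Neu})^{-1}Q$ be the Neumann Green operator. Thus $G\phi$ is the function of mean zero in $H^1(\Lambda)$ such that
\begin{equation}\label{eq:G}
\langle\nabla u,\nabla G\phi\rangle=\langle Qu,\phi\rangle\qquad\text{for all }u\in H^1(\Lambda).
\end{equation}
With $\norm u_{H^1}^2=\norm{\nabla u}^2+\norm u^2$, we have
\begin{equation}\label{eq:Gbounds}
\norm{G\phi}_{H^1}\le\norm{Q\phi},\qquad\norm G_{\rm HS}\le C,\qquad\langle\phi,G\phi\rangle\le C\norm\phi_{6/5}^2 .
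\end{equation}
The first two bounds hold because the nonzero Neumann eigenvalues are $\pi^2|p|^2$ with $p\in\N_0^3\setminus\{0\}$, and $\sum_p|p|^{-4}<\infty$. The third is dual to the Sobolev inequality $\norm{Qu}_6\le C\norm{\nabla u}$ on $\Lambda$ \cite[Chapter 8]{LL}.

Let $\theta$ be the indicator function of $\{y\in\Lambda:\dist(y,\partial\Lambda)>r\}$, so that $\int_\Lambda(1-\theta)\le6r$. We denote translates by $g_y=g(\cdot-y)$, and note that $g_y$ is supported in $\Lambda$ when $\theta(y)=1$. Our substitute for $\omega(x-y)$ is the real kernel
\[
k(x,y)=\theta(y)\,(Gg_y)(x),\qquad x,y\in\Lambda .
\]
It will only be differentiated in $x$. Let $K$ be the operator with this kernel.

\begin{lemma}[Kernel bounds]\label{lem:k}
For all $\chi\in L^2(\Lambda)$,
\begin{equation}\label{eq:kop}
\norm{K\chi}_{H^1}^2\le Ca^2\big(\norm{Q\chi}^2+r\norm\chi^2\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:kHS}
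\int_\Lambda\norm{k(\cdot,y)}_{H^1}^2\dd y\le\int_{\R^3}g\omega+Ca^2|\log r| .
\end{equation}
\end{lemma}

\begin{proof}
We have $K=GT$, where $T\chi=g*(\theta\chi)$ has operator norm at most $4\pi a$ by Young's inequality. The function $T1$ takes values in $[0,4\pi a]$ and equals $4\pi a$ at distance greater than $2r$ from $\partial\Lambda$. Hence
\[
\norm{QT1}^2\le\norm{T1-4\pi a}^2\le Ca^2r .
\]
Writing $\chi=Q\chi+\langle\chi\rangle_\Lambda$ and using the first bound in \eqref{eq:Gbounds}, we obtain \eqref{eq:kop}.

The second bound in \eqref{eq:Gbounds} gives $\int_{\Lambda^2}k^2=\norm{GT}_{\rm HS}^2\le Ca^2$. To estimate the gradient, fix $y$ with $b=\dist(y,\partial\Lambda)>r$. By \eqref{eq:G}, $\norm{\nabla k(\cdot,y)}^2=\langle g_y,Gg_y\rangle$. As in Onsager's smearing argument \cite{Onsager}, we compare $g$ with a uniform ball of the same charge. Put
\[
U=3ab^{-3}\one_{\{|x|\le b\}},\qquad\psi=\Gamma*(g-U)\in C^1(\R^3).
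\]
By \eqref{eq:Newton}, we have $\psi\le\omega$ and $|\psi(x)|\le a/|x|$, and $\psi$ vanishes for $|x|\ge b$. Thus $\psi_y$ is supported in $\Lambda$, and $-\Delta\psi=g-U$ implies $G(g_y-U_y)=\psi_y-\int\psi$. Since $G$ is symmetric,
\begin{align*}
\langle g_y,Gg_y\rangle&=\langle g_y+U_y,G(g_y-U_y)\rangle+\langle U_y,GU_y\rangle\\
&=\int g\psi+\int U\psi-8\pi a\int\psi+\langle U_y,GU_y\rangle .
\end{align*}
The first term is at most $\int g\omega$. The next two are at most $Ca^2/b$, because $|\psi(x)|\le a|x|^{-1}\one_{\{|x|\le b\}}$ and $b\le1$. The last is at most $C\norm U_{6/5}^2\le Ca^2/b$ by \eqref{eq:Gbounds}. Now \eqref{eq:kHS} follows from
\[
\int_\Lambda\frac{\theta(y)}{\dist(y,\partial\Lambda)}\dd y\le6\int_r^{1/2}\frac{\mathrm db}b\le6|\log r| .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cell}}
Let $\Psi\in H^1(\Lambda^n)$ be symmetric and normalized. Subscripts now refer to particles. For instance, $P_j$ acts on $x_j$, $\theta_j=\theta(x_j)$, and $g_{1j}=g(x_1-x_j)$. Put
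\[
q=\norm{Q_1\Psi}^2=\frac1n\langle\Psi,\cN_+\Psi\rangle,\qquad J=\{2,\dots,m+1\}.
\]
By symmetry and $v\ge0$,
\begin{equation}\label{eq:tag}
\frac1n\langle\Psi,H_n(v)\Psi\rangle\ge\norm{\nabla_1\Psi}^2+\sum_{j\in J}\frac12\int_{\Lambda^n}v_{1j}|\Psi|^2 .
\end{equation}
Define
\[
\Phi_j=P_1P_j\Psi,\qquad\Xi=\sum_{j\in J}k(x_1,x_j)\,\Phi_j .
\]
The function $\Phi_j$ does not depend on $x_1$ or $x_j$. Since $\one-P_1P_j\le Q_1+Q_j$, it satisfies $1-2q\le\norm{\Phi_j}^2\le1$. Also $Q_1\Xi=\Xi$, because $k(\cdot,y)$ has mean zero.

\medskip\noindent\textbf{Step 1: Two squares.}
By \eqref{eq:gap} in the variable $x_1$,
\[
\norm{\nabla_1(\Psi+\Xi)}^2\ge\norm{Q_1\Psi+\Xi}^2\ge\frac q2-\norm\Xi^2 .
\]
Expanding the left side and using \eqref{eq:G} in the cross term gives
\begin{equation}\label{eq:sq1}
\norm{\nabla_1\Psi}^2\ge\frac q2-2\sum_{j\in J}\re\langle Q_1\Psi,g_{1j}\theta_j\Phi_j\rangle-\norm{\nabla_1\Xi}^2-\norm\Xi^2 .
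\end{equation}
Next, expand $\frac12\int v_{1j}|\Psi-(1-\omega_{1j})\theta_j\Phi_j|^2\ge0$. Since $\frac12\int v(1-\omega)^2=4\pi a-\int g\omega$ and $\norm{\Phi_j}\le1$, this gives
\begin{equation}\label{eq:sq2}
\frac12\int_{\Lambda^n}v_{1j}|\Psi|^2\ge2\re\langle\Psi,g_{1j}\theta_j\Phi_j\rangle-4\pi a+\int g\omega .
\end{equation}
When \eqref{eq:sq1} and \eqref{eq:sq2} are inserted in \eqref{eq:tag}, only $\Psi-Q_1\Psi=P_1\Psi$ survives in the cross terms. Then $g_{1j}$ is the only factor that depends on $x_1$, and $\theta_j\int_\Lambda g_{1j}\dd x_1=4\pi a\,\theta_j$. Therefore
\begin{equation}\label{eq:sum}
\begin{split}
\frac1n\langle\Psi,H_n(v)\Psi\rangle\ge\frac q2&+\sum_{j\in J}\Big(8\pi a\re\langle\Psi,\theta_j\Phi_j\rangle-4\pi a+\int g\omega\Big)\\
&-\norm{\nabla_1\Xi}^2-\norm\Xi^2 .
\end{split}
\end{equation}
Using $\int_\Lambda(1-\theta)\le6r$, we bound the inner product by
\begin{equation}\label{eq:lin}
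\begin{split}
\re\langle\Psi,\theta_j\Phi_j\rangle
&=\norm{\Phi_j}^2\int_\Lambda\theta-\re\langle Q_j\Psi,(1-\theta_j)\Phi_j\rangle\\
&\ge1-2q-6r-\sqrt{6rq}\ \ge\ 1-3q-8r .
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 2: The norm of $\Xi$.}
Expand $\norm{\nabla_1\Xi}^2+\norm\Xi^2$ as a double sum over $i,j\in J$. A diagonal term equals $\norm{\Phi_j}^2\int_\Lambda\norm{k(\cdot,y)}_{H^1}^2\dd y$, which is bounded by \eqref{eq:kHS}.

For $i\ne j$, let $Z$ collect the variables other than $x_1,x_i,x_j$, and set
\[
\chi_Z(y)=\int_{\Lambda^2}\Psi(x,x',y,Z)\dd x\dd x' .
\]
The symmetry of $\Psi$ gives $\Phi_i=\chi_Z(x_j)$ and $\Phi_j=\chi_Z(x_i)$. As $k$ is real, the $(i,j)$ term equals
\[
\iiint\big\langle k(\cdot,x_i),k(\cdot,x_j)\big\rangle_{H^1}\,\overline{\chi_Z(x_j)}\,\chi_Z(x_i)\dd x_i\dd x_j\dd Z=\int\norm{K\chi_Z}_{H^1}^2\dd Z .
\]
We have $\int\norm{\chi_Z}^2\dd Z=\norm{\Phi_i}^2\le1$ and $\int\norm{Q\chi_Z}^2\dd Z=\norm{Q_j\Phi_i}^2\le q$. By \eqref{eq:kop}, this term is therefore at most $Ca^2(q+r)$. Altogether,
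\begin{equation}\label{eq:Xi}
\norm{\nabla_1\Xi}^2+\norm\Xi^2\le m\int g\omega+Cma^2|\log r|+C(am)^2(q+r).
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
Insert \eqref{eq:lin} and \eqref{eq:Xi} into \eqref{eq:sum}. The terms $m\int g\omega$ cancel. For $am\le\delta\le1$ we are left with
\[
\frac1n\langle\Psi,H_n(v)\Psi\rangle\ge4\pi am+\Big(\frac12-C\delta\Big)q-Cam\big(r+a|\log r|\big),
\]
where $C$ does not depend on $\delta$. Choose $\delta$ with $C\delta\le1/4$. Since $a\le r$ and $|\log r|\ge1$, multiplication by $n$ gives \eqref{eq:cell}. \qed

\end{document}
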